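\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\SM}{\mathcal{S}(\mathcal{M},\tau)}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An elementary proof of the Fuglede theorem]{An elementary proof of the
Fuglede theorem for symmetric spaces of $\tau$-measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Potapov, Sukochev, Tomskova and Zanin proved that a symmetric operator space
over a semifinite factor satisfies $\|[X^*,Y]\|\le c\|[X,Y]\|$ for normal $X$
exactly when its Boyd indices are non-trivial. We give a short proof that uses
no double operator integrals and no weak type estimates. Sufficiency is obtained
by averaging finite triangular truncations over the directions of the plane.
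Necessity comes from one explicit matrix example, which handles both indices and
all types of factors at once.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Fuglede \cite{Fug}, a normal operator $X$ and a bounded operator
$Y$ on a Hilbert space $H$ always satisfy
\[
[X,Y]=0\quad\Rightarrow\quad[X^*,Y]=0 .
\]
The quantitative problem is to find the norms in which the first commutator
controls the second.

\begin{defi}\label{def_ideal}
A symmetric norm ideal $\mathcal E\subset B(H)$ is called Fuglede if, for some
constant $c$, the following holds: whenever $X,Y\in B(H)$, $X$ is normal and
$[X,Y]\in\mathcal E$, we have $[X^*,Y]\in\mathcal E$ and
$\|[X^*,Y]\|_{\mathcal E}\le c\|[X,Y]\|_{\mathcal E}$.
\end{defi}

Weiss \cite{Weiss} established this property for the Hilbert--Schmidt class.
The Schatten classes $\mathcal S_p$, $1<p<\infty$, were treated by Abdessemed
and Davies \cite{AD} and by Shulman \cite{Shul}. Kissin and Shulman \cite{KiSh}
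covered separable ideals with non-trivial Boyd indices, and separability was
removed in \cite{KPSS}. Finally, Potapov, Sukochev, Tomskova and Zanin
\cite{PSTZ} showed that the condition on the indices is also necessary, and
extended the criterion to symmetric spaces over semifinite factors. We refer to
their paper for further history, including related work of Xia.

Their proof is the only proof of the full criterion known to us. For
sufficiency, it transfers the double operator integral with symbol
$(\bar z-\bar w)/(z-w)$ to the torus. It then invokes a weak type $(1,1)$
theorem of non-commutative Calder\'on--Zygmund theory \cite{CSZ},
non-commutative Marcinkiewicz interpolation and an extrapolation theorem
\cite{STZ}. For necessity, it recovers triangular truncation as a limit of
commutators, and then argues separately for each index and for finite and
infinite factors.

The proof given here needs only basic non-commutative integration theory. The
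starting point for sufficiency is the formula
\begin{equation}\label{eq_rotation}
\frac{\bar z}{|z|}=\frac14\int_0^{2\pi}e^{-i\theta}
\sgn\big(\Re(e^{-i\theta}z)\big)\,d\theta,\qquad z\neq0 .
\end{equation}
If the spectrum of $X$ has $n$ points, it gives $[X^*,Y]=R^2([X,Y])$, where $R$
is a finite linear combination of triangular truncations. The norm of $R$ on
$L_p$ is bounded independently of $n$. For the operator norm the bound is
$O(\log n)$, which is small enough to pass to a general $X$ by uniform
approximation. For necessity, we test the inequality on one diagonal matrix
tensored with an element of a corner of the factor, and read off both indices.

Most ingredients are classical. Formula \eqref{eq_rotation} is the method of
rotations of Calder\'on and Zygmund \cite{CZ}. Squaring it is a known way to
bound the Beurling transform, see Iwaniec and Martin \cite{IM}. The $L_p$-bound
for triangular truncation is Macaev's theorem (see \cite{GK}, and \cite{DDPS}
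for semifinite algebras), and we prove it by the even power argument of M.~Riesz
\cite{Riesz}. The logarithmic bound, and the use of Hilbert's matrix as a test
matrix, go back to Kwapie\'n and Pe\l czy\'nski \cite{KP}. Davies \cite{Davies}
and Kosaki \cite{Kosaki} derived commutator estimates from triangular
truncation, and Arazy \cite{Arazy} related its boundedness to the Boyd indices.
From \cite{PSTZ} we take the ideas of using lacunary real and imaginary parts,
tensoring with an element of the space, and averaging over cyclic shifts.

Our contribution is the short route from these ingredients to the full theorem.
We claim no priority for the argument in the case of $\mathcal S_p$, which we
have not been able to compare with \cite{AD,Shul}. The method does not give the
endpoint estimates obtained along the way in \cite{PSTZ}; the criterion does not
require them.

The results are stated in Section~\ref{sec_main}. Sufficiency is proved in
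Section~\ref{sec_suff} and necessity in Section~\ref{sec_nec}.

\section{Preliminaries}

\subsection*{Commutative theory}

Let $I$ be either an interval $(0,a)$, $0<a\le\infty$, with Lebesgue measure, or
$\mathbb N=\{1,2,\dots\}$ with counting measure. For a measurable function $f$
on $I$ put
\[
\mu(t,f)=\inf\big\{\lambda\ge0:\ |\{|f|>\lambda\}|<t\big\},\qquad t>0 .
\]
This is the left-continuous version of the non-increasing rearrangement. For a
sequence, $\mu(t,f)$ is the $\lceil t\rceil$-th term of the rearranged sequence,
so functions and sequences can be treated together. A function on $(0,\infty)$
is regarded as a function on $I$ by restriction.

A \emph{symmetric Banach space} on $I$ is a non-zero Banach space $E$ of
measurable functions such that $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and
$\|g\|_E\le\|f\|_E$ (see \cite{KPS}). We assume neither separability nor the
Fatou property. For $s>0$ put
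\[
(D_sf)(t)=\mu(t/s,f),\qquad d(s)=\sup_{\|f\|_E\le1}\|D_sf\|_E .
\]
The sequences $d(n)\le n$ and $d(1/n)\le1$, $n\in\mathbb N$, are monotone and
submultiplicative. The \emph{Boyd indices} are
\[
\alpha_E=\lim_{n\to\infty}\frac{\log d(1/n)}{\log(1/n)},\qquad
\beta_E=\lim_{n\to\infty}\frac{\log d(n)}{\log n},
\]
and they are \emph{non-trivial} if $\alpha_E>0$ and $\beta_E<1$. By
submultiplicativity, the first limit is the supremum and the second is the
infimum over $n\ge2$. Hence the indices are non-trivial if and only if
\begin{equation}\label{eq_N}
d(1/N)<1\quad\text{and}\quad d(N)<N\quad\text{for some integer }N\ge2 .
\end{equation}

We write $E\in{\rm Int}(L_p(I),L_q(I))$ if $L_p\cap L_q\subset E\subset L_p+L_q$
and every linear map on $L_p+L_q$ that is bounded on $L_p$ and on $L_q$ is
bounded on $E$. Here $L_p(\mathbb N)=\ell_p$.

\subsection*{Non-commutative integration theory}

Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace
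$\tau$, and let $\SM$ be the algebra of $\tau$-measurable operators. We take
$I=\mathbb N$ if $\M$ is $\ell_\infty$ or a factor of type ${\rm I}_\infty$,
with the standard trace, and $I=(0,\tau(1))$ otherwise. For $V\in\SM$ put
\[
\mu(t,V)=\inf\big\{\lambda\ge0:\ \tau(\chi_{(\lambda,\infty)}(|V|))<t\big\},
\qquad t>0 .
\]
If $E$ is a symmetric Banach space on $I$, then
$E(\M,\tau)=\{V\in\SM:\mu(V)\in E\}$ is a Banach space with the norm
$\|V\|_E=\|\mu(V)\|_E$, see \cite{KS}. We write $\|\cdot\|_r$ for the norm of
$L_r=L_r(\M,\tau)$ and $\|\cdot\|_\infty$ for the operator norm.

We use H\"older's inequality, the duality of $L_r$-spaces and the following
standard properties of singular values \cite{FK}. Here $A,B\in\M$, and
$e\in\M$ is a projection.
\begin{gather*}
\mu(s+t,V+W)\le\mu(s,V)+\mu(t,W),\qquad \mu(t,V+A)\le\mu(t,V)+\|A\|_\infty,\\
\mu(AVB)\le\|A\|_\infty\|B\|_\infty\,\mu(V),\qquad \mu(t,V)\le t^{-1/r}\|V\|_r,\\
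\mu(t,Ve)=\mu(t,eV)=0\quad\text{if }\tau(e)<t .
\end{gather*}

\subsection*{The $K$-functional and Boyd's theorem}

The material of this subsection is classical \cite{Boyd,KPS}. We include the
proofs to show that no extra hypothesis on $E$ is involved. For $1<p<q<\infty$
and $t>0$, consider the rescaled $K$-functional
\[
K(t,V)=\inf\big\{t^{-1/p}\|V_0\|_p+t^{-1/q}\|V_1\|_q:\ V=V_0+V_1\big\},
\]
which is infinite if $V\notin L_p+L_q$. If a linear map $\Phi$ has norm at most
$C$ on both $L_p$ and $L_q$, then
\begin{equation}\label{eq_K}
\mu(t,\Phi V)\le 2C\,K(t,V),\qquad V\in L_p+L_q .
\end{equation}
Indeed, the left side is at most
$\mu(t/2,\Phi V_0)+\mu(t/2,\Phi V_1)\le
C(2/t)^{1/p}\|V_0\|_p+C(2/t)^{1/q}\|V_1\|_q$.

\begin{lem}\label{lem_K}
Let $E$ have non-trivial Boyd indices. There are an even integer $q\ge4$ and a
constant $C_E$ such that, with $p=q/(q-1)$, every $V\in E(\M,\tau)$ satisfies
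$K(\cdot,V)\in E$ and $\|K(\cdot,V)\|_E\le C_E\|V\|_E$.
\end{lem}

\begin{proof}
Take $N$ as in \eqref{eq_N} and an even $q\ge4$ so large that
\[
\rho:=\max\big\{N^{-1/p}d(N),\ N^{1/q}d(1/N)\big\}<1 .
\]
Fix $t>0$. Put $e=\chi_{(\mu(t,V),\infty)}(|V|)$, $V_0=Ve$ and $V_1=V(1-e)$.
Then $\tau(e)\le t$, $\|V_1\|_\infty\le\mu(t,V)$ and
$\mu(V_0),\mu(V_1)\le\mu(V)$. Therefore
\[
\mu(V_0)\le\sum_{k\ge1}\mu(N^{-k}t,V)\chi_{(0,N^{1-k}t]},\qquad
\mu(V_1)\le\sum_{k\ge0}\mu(N^{k}t,V)\chi_{(0,N^{1+k}t]} .
\]
The triangle inequality in $L_p(0,\infty)$ and $L_q(0,\infty)$ gives
\[
K(t,V)\le N\sum_{k\ge1}N^{-k/p}\mu(N^{-k}t,V)+N\sum_{k\ge0}N^{k/q}\mu(N^kt,V).
\]
As a function of $t\in I$, the $k$-th term of either series has norm at most
$\rho^k\|V\|_E$ in $E$. So both series converge in $E$, and we may take
$C_E=2N/(1-\rho)$.
\end{proof}

\begin{thm}[Boyd]\label{thm_Boyd}
A symmetric Banach space $E$ on $I$ has non-trivial Boyd indices if and only if
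$E\in{\rm Int}(L_p(I),L_q(I))$ for some $1<p<q<\infty$.
\end{thm}

\begin{proof}
Suppose that the indices are non-trivial. Lemma~\ref{lem_K} and \eqref{eq_K},
with $\M=L_\infty(I)$, show that $E\subset L_p+L_q$ and that every $\Phi$
bounded on $L_p$ and $L_q$ is bounded on $E$. Taking $\Phi$ of rank one gives
$L_p\cap L_q\subset E$.

Conversely, for an interpolation space the closed graph theorem gives a constant
$C$ with $\|\Phi\|_{E\to E}\le C\max_{r=p,q}\|\Phi\|_{L_r\to L_r}$. Apply this
to $\Phi f=f(\cdot/s)$ with $s=n$ and $s=1/n$, where $f$ is extended by zero.
For sequences, let $\Phi$ repeat each term $n$ times or, respectively, average
consecutive blocks of $n$ terms. In all cases
$\|\Phi\|_{L_r\to L_r}\le s^{1/r}$ and $D_sf\le\Phi\mu(f)$. Thus
$d(n)\le Cn^{1/p}$ and $d(1/n)\le Cn^{-1/q}$.
\end{proof}

\section{Main results}\label{sec_main}

As in \cite{PSTZ}, we consider factors of types ${\rm I}_\infty$, ${\rm II}_1$
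and ${\rm II}_\infty$. In $M_n(\mathbb C)$ there is nothing to decide, because
$\|[X^*,Y]\|_2=\|[X,Y]\|_2$ for normal $X$ and all norms are equivalent.

\begin{defi}[\cite{PSTZ}]
The space $E(\M,\tau)$ is called Fuglede if there is $c>0$ such that
\begin{equation}\label{eq_F}
\|[X^*,Y]\|_E\le c\,\|[X,Y]\|_E
\end{equation}
whenever $X\in E(\M,\tau)$ is normal and $Y\in\M$.
\end{defi}

The equivalence of (i), (ii) and (iii) below is the main theorem of \cite{PSTZ}.
Condition (iv) drops the requirement $X\in E(\M,\tau)$, as is needed for
Definition~\ref{def_ideal}.

\begin{thm}\label{thm_main}
Let $(\M,\tau)$ be a factor of type ${\rm I}_\infty$, ${\rm II}_1$ or
${\rm II}_\infty$, and let $E$ be a symmetric Banach space on $I$. The following
conditions are equivalent.
\begin{itemize}
\item[(i)] $E(\M,\tau)$ is Fuglede.
\item[(ii)] $E$ has non-trivial Boyd indices.
\item[(iii)] $E\in{\rm Int}(L_p(I),L_q(I))$ for some $1<p<q<\infty$.
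\item[(iv)] There is $c>0$ such that, whenever $X\in\SM$ is normal, $Y\in\M$ and
$[X,Y]\in E(\M,\tau)$, we have $[X^*,Y]\in E(\M,\tau)$ and \eqref{eq_F} holds.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Theorem~\ref{thm_Boyd}. Assume (ii)
and choose $q$ as in Lemma~\ref{lem_K}. By Lemma~\ref{lem_key} below,
$\mu([X^*,Y])\le64\pi^2q^2K(\cdot,[X,Y])$. Hence (iv) holds with
$c=64\pi^2q^2C_E$. Clearly (iv) implies (i). Finally, (i) implies (ii) by
Lemma~\ref{lem_nec} below.
\end{proof}

For $\M=B(H)$, condition (iv) is Definition~\ref{def_ideal}. This gives the
criterion of \cite{PSTZ} for ideals.

\begin{thm}
Let $H$ be infinite-dimensional and let $\mathcal E\subset B(H)$ be the ideal
associated with a symmetric Banach sequence space $E$. Then $\mathcal E$ is
Fuglede exactly when $E\in{\rm Int}(\ell_p,\ell_q)$ for some $1<p<q<\infty$.
\end{thm}

\section{Proof of sufficiency}\label{sec_suff}

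In this section $\M$ need not be a factor. We fix an even integer $q\ge4$ and
put $p=q/(q-1)$.

\begin{lem}\label{lem_T}
Let $P_1,\dots,P_n\in\M$ be pairwise orthogonal projections with sum $1$. The
triangular truncation
\[
T(V)=\sum_{j,k=1}^n\sgn(j-k)P_jVP_k
\]
has norm at most $8q$ on $L_p$ and on $L_q$, and at most $\lceil\log_2n\rceil$
on $\M$.
\end{lem}

\begin{proof}
Let $V=V^*\in L_q$. Put
\[
U=\sum_{j>k}P_jVP_k,\qquad A=U+U^*=V-\sum_jP_jVP_j,\qquad B=U-U^*=T(V).
\]
The sum $\sum_jP_jVP_j$ is the average of $uVu$ over the unitaries
$u=\sum_j\pm P_j$, so $\|A\|_q\le2\|V\|_q$. Since $U$ is strictly triangular,
$P_jU^qP_j=0$ for every $j$. Hence $\tau((A+B)^q)=2^q\tau(U^q)=0$.

Expand $(A+B)^q$ and apply H\"older's inequality to every term except $B^q$. As
$B^*=-B$ and $q$ is even, we obtain
\[
\|B\|_q^q=|\tau(B^q)|\le(\|A\|_q+\|B\|_q)^q-\|B\|_q^q .
\]
Thus $\|B\|_q\le(2^{1/q}-1)^{-1}\|A\|_q\le2q\|A\|_q\le4q\|V\|_q$. Splitting a
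general $V$ into real and imaginary parts gives the bound $8q$ on $L_q$. The
same bound on $L_p$ follows by duality, because $\tau(T(V)W)=-\tau(VT(W))$.

For the last bound, let $P=P_1+\dots+P_{\lceil n/2\rceil}$ and $Q=1-P$. Then
\[
T(V)=\big(T(PVP)+T(QVQ)\big)+(QVP-PVQ).
\]
The second bracket has operator norm at most $\|V\|_\infty$. The first is a
direct sum of two truncations, each involving at most $\lceil n/2\rceil$
projections. Since $T=0$ for $n=1$, the bound follows by induction.
\end{proof}

\begin{lem}\label{lem_R}
Let $X\in\M$ be a normal operator whose spectrum has $n$ points. There is a
linear map $R$ on $\SM$ such that
\[
[X^*,Y]=R^2([X,Y]),\qquad Y\in\M .
\]
It has norm at most $4\pi q$ on $L_p$ and on $L_q$, and at most
$\frac\pi2\lceil\log_2n\rceil$ on $\M$.
\end{lem}

\begin{proof}
Let $X=\sum_{j=1}^nz_jP_j$ be the spectral decomposition. Put
$\omega(z)=\bar z/|z|$ for $z\ne0$ and $\omega(0)=0$, and define
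\[
R(V)=\sum_{j,k}\omega(z_j-z_k)P_jVP_k .
\]
We have $P_j[X,Y]P_k=(z_j-z_k)P_jYP_k$ and $\omega(z)^2z=\bar z$, which gives
the identity.

For $z=|z|e^{i\varphi}\neq0$, the substitution $\theta=\varphi+u$ turns the
integral in \eqref{eq_rotation} into
$e^{-i\varphi}\int_0^{2\pi}e^{-iu}\sgn(\cos u)\,du=4e^{-i\varphi}$. This proves
\eqref{eq_rotation}. The integral vanishes for $z=0$, so
\[
R=\frac14\int_0^{2\pi}e^{-i\theta}T_\theta\,d\theta,\qquad
T_\theta(V)=\sum_{j,k}\sgn\big(\Re(e^{-i\theta}(z_j-z_k))\big)P_jVP_k .
\]
For all but finitely many $\theta$, the numbers $\Re(e^{-i\theta}z_j)$ are
distinct. Then $T_\theta$ is the truncation of Lemma~\ref{lem_T}, with the
projections listed in the order of these numbers. So $R$ is a finite linear
combination of triangular truncations, and the moduli of the coefficients add up
to at most $\pi/2$. It remains to apply Lemma~\ref{lem_T}.
\end{proof}

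\begin{lem}\label{lem_key}
If $X\in\SM$ is normal and $Y\in\M$, then
\[
\mu(t,[X^*,Y])\le64\pi^2q^2\,K(t,[X,Y]),\qquad t>0 .
\]
\end{lem}

\begin{proof}
Put $V=[X,Y]$ and $W=[X^*,Y]$. We may assume that $V\in L_p+L_q$.

Suppose first that $X$ is bounded. Cut a square containing its spectrum into
$m^2$ equal squares. The spectral theorem gives a normal $X_m\in\M$ with at most
$m^2$ points in its spectrum and $\|X-X_m\|_\infty=O(1/m)$. Let $R_m$ be the map
associated with $X_m$ in Lemma~\ref{lem_R}. Then
\[
W-R_m^2(V)=[(X-X_m)^*,Y]-R_m^2([X-X_m,Y]),
\]
and the right side has operator norm $O(m^{-1}\log^2m)$. On the other hand,
$\mu(t,R_m^2(V))\le2(4\pi q)^2K(t,V)$ by \eqref{eq_K}. Letting $m\to\infty$, we
obtain
\begin{equation}\label{eq_bounded}
\mu(t,W)\le32\pi^2q^2K(t,V).
\end{equation}

For general $X$, fix $t$ and choose $e=\chi_{[0,\lambda]}(|X|)$ with
$\tau(1-e)<t/4$. This projection commutes with $X$ and $X^*$. The operator $eX$
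is bounded and normal, and
\[
[eX,eYe]=eVe,\qquad[(eX)^*,eYe]=eWe .
\]
In the sum $W=eWe+(1-e)W+eW(1-e)$, the singular value functions of the last two
terms vanish at $t/4$. Hence, by \eqref{eq_bounded},
\[
\mu(t,W)\le\mu(t/2,eWe)\le32\pi^2q^2K(t/2,eVe)\le64\pi^2q^2K(t,V).\qedhere
\]
\end{proof}

\section{Proof of necessity}\label{sec_nec}

For matrices, $\|\cdot\|_1$ denotes the trace norm with respect to the usual
trace ${\rm Tr}$.

\begin{lem}\label{lem_matrix}
For every $L>0$ there are $N\ge2$, a diagonal matrix $Z\in M_N(\mathbb C)$ and
matrices $B_1,B_\infty\in M_N(\mathbb C)$ such that
\[
\|[Z,B_r]\|_r=1,\qquad\|[Z^*,B_r]\|_r\ge L,\qquad r=1,\infty .
\]
\end{lem}

\begin{proof}
Let $n\ge2$, $N=2n$ and $Z=\Lambda\oplus i\Lambda$, where
$\Lambda={\rm diag}(2,4,\dots,2^n)$. Given $A=(a_{jk})\in M_n(\mathbb C)$, let
$B$ have upper right block $\big(a_{jk}/(2^j-i2^k)\big)$ and zeros elsewhere.
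Then $[Z,B]$ and $[Z^*,B]$ also vanish outside this block, where they equal $A$
and $\widetilde A=(m_{jk}a_{jk})$ respectively. Here
\[
m_{jk}=\frac{2^j+i2^k}{2^j-i2^k},\qquad \Re m_{jk}=\frac{4^j-4^k}{4^j+4^k}.
\]

We make two choices of $A$. The first is the matrix $J$ with all entries equal
to $1$, for which $\|J\|_1=n$. The second is Hilbert's matrix $G$, with
$g_{jk}=1/(j-k)$ for $j\ne k$ and $g_{jj}=0$. It is a Toeplitz matrix with
symbol $i(\pi-\theta)$, $0<\theta<2\pi$, so $\|G\|_\infty\le\pi$.

For $j\neq k$, the number $\Re m_{jk}$ has the sign of $j-k$ and modulus at
least $3/5$. Therefore
\[
\sigma:=\Big|\sum_{j,k}m_{jk}g_{jk}\Big|\ge\frac35\sum_{j\ne k}\frac1{|j-k|}
\ge\frac35\,n\log n .
\]
By trace duality, $\sigma\le\|\widetilde J\|_1\|G\|_\infty$ and
$\sigma\le\|J\|_1\|\widetilde G\|_\infty$. Hence both
$\|\widetilde J\|_1/\|J\|_1$ and $\|\widetilde G\|_\infty/\|G\|_\infty$ are at
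least $\frac{3}{5\pi}\log n$. Choose $n$ so that this exceeds $L$, and let $B_1$
and $B_\infty$ correspond to $A=J/\|J\|_1$ and $A=G/\|G\|_\infty$.
\end{proof}

\begin{lem}\label{lem_nec}
Let $(\M,\tau)$ be a factor of type ${\rm I}_\infty$, ${\rm II}_1$ or
${\rm II}_\infty$. If $E(\M,\tau)$ is Fuglede, then $E$ has non-trivial Boyd
indices.
\end{lem}

\begin{proof}
Let $c$ be the constant in \eqref{eq_F}, and apply Lemma~\ref{lem_matrix} with
$L=2c$. In each of the three types, the identity is a sum of $N$ equivalent
orthogonal projections. If $e$ is one of them, then $\tau(e)=\tau(1)/N$ and we
may identify
\[
(\M,\tau)=\big(M_N(\mathbb C)\otimes e\M e,\ {\rm Tr}\otimes\tau|_{e\M e}\big).
\]

Let $f=\mu(f)\in E$ be non-zero and vanish for $t>\tau(e)$; the latter condition
is void if $\tau(1)=\infty$. The corner $e\M e$ has the same type as $\M$, so
there is a positive $x\in\mathcal S(e\M e,\tau)$ with $\mu(x)=\mu(f)$. Namely,
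take a diagonal operator in type ${\rm I}_\infty$. In type ${\rm II}$, take
$x=\int f(s)\,de_s$, where $e_s\le e$ are increasing projections with
$\tau(e_s)=s$.

The formula $\nu(A)=\|A\otimes x\|_E$ defines a unitarily invariant norm on
$M_N(\mathbb C)$. It equals $\|f\|_E$ on rank one projections and $\|D_Nf\|_E$
on the identity. Consequently,
\begin{gather}
\|A\|_\infty\|f\|_E\le\nu(A)\le\|A\|_\infty\|D_Nf\|_E,\label{eq_inf}\\
\tfrac1N\|A\|_1\|D_Nf\|_E\le\nu(A)\le\|A\|_1\|f\|_E .\label{eq_one}
\end{gather}
To check these, we may assume that $A$ is positive and diagonal. Then
\eqref{eq_inf} follows from monotonicity of the norm, and the upper bound in
\eqref{eq_one} is the triangle inequality. The lower bound holds because the $N$
cyclic shifts of the diagonal of $A$ add up to $\|A\|_1$ times the identity.

Apply \eqref{eq_F} to the normal operator $X=Z\otimes x\in E(\M,\tau)$ and to
$Y=B_r\otimes e$. This gives $\nu([Z^*,B_r])\le c\,\nu([Z,B_r])$. Using
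\eqref{eq_inf} for $r=\infty$ and \eqref{eq_one} for $r=1$, we obtain
\begin{equation}\label{eq_two_sided}
2\|f\|_E\le\|D_Nf\|_E\le\frac N2\|f\|_E .
\end{equation}
This also holds for $f=0$.

Now let $g\in E$ be arbitrary. For $f=D_{1/N}g$ we have $D_Nf\le\mu(g)$, so the
left inequality in \eqref{eq_two_sided} gives $d(1/N)\le1/2$. For
$f=\mu(g)\chi_{(0,\tau(e))}$ we have $D_Nf=D_Ng$ on $I$, so the right inequality
gives $d(N)\le N/2$. Thus \eqref{eq_N} holds.
\end{proof}

\end{document}
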